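\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Hone}{\mathrm{H}^1}
\newcommand{\BG}{\mathrm{B}_{\et}G}
\newcommand{\comp}{a_{\rm Nis}\pi_0^{\A^1}}

\begin{document}

\title[$\A^1$-connected components of classifying spaces]{$\A^1$-connected components of classifying spaces via Hensel's lemma and patching}
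\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Elmanto, Kulkarni and Wendt that, when $G$-torsors on affine lines over fields are constant, the Nisnevich sheaf $\cH^1_{\et}(G)$ is homotopy invariant and computes the $\A^1$-connected components of $\BG$. Hensel's lemma takes the place of the Grothendieck--Serre conjecture, and a retraction takes the place of an induction through the motivic localization. We also prove that the sheaf is unramified for all groups in their theorem. This was previously conditional on Nisnevich-local purity, which we deduce from a matrix factorization and the Weierstrass preparation theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Torsors and their classifying space}
Vector bundles on smooth affine varieties are classified by maps in the $\A^1$-homotopy category of Morel and Voevodsky \cite{MV}. This cannot hold for \'etale torsors under a general reductive group $G$: Parimala's quadratic spaces over $\A^2_{\mathbb R}$ \cite{Parimala} show that $\Hone_{\et}(-,G)$ is not homotopy invariant. Elmanto, Kulkarni and Wendt \cite{EKW} discovered that its Nisnevich sheafification $\cH^1_{\et}(G)$ behaves much better. They compare it with the sheaf of $\A^1$-connected components of the classifying stack by means of the map
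\[
{\rm can}_G\colon \cH^1_{\et}(G)\longrightarrow \comp(\BG)
\]
induced by the motivic localization $\BG\to L_{\rm mot}\BG$. Our goal is a simple proof of the following statement, which combines their Theorems 1.2 and 1.5. (Our references to \cite{EKW} are to the arXiv version of April 2021.)

\begin{theorem}\label{thm:main}
Let $k$ be a field, and assume one of the following:
\begin{enumerate}
\item[(a)] $\operatorname{char}k=0$ and $G$ is a connected reductive $k$-group;
\item[(b)] $\operatorname{char}k\neq2$ and $G={\rm O}(n)$;
\item[(c)] $n$ is invertible in $k$ and $G={\rm PGL}_n$.
\end{enumerate}
Then, on the category ${\rm Sm}_k$ of smooth $k$-schemes,
\begin{enumerate}
\item the sheaf $\cH^1_{\et}(G)$ is $\A^1$-invariant;
\item ${\rm can}_G$ is an isomorphism of sheaves of pointed sets, so that $\comp(\BG)$ is $\A^1$-invariant as well;
\item both sheaves are unramified in the sense of \cite[Definition 2.1]{Morel}.
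\end{enumerate}
\end{theorem}

Part (2) confirms for $\BG$ a conjecture of Morel \cite[Conjecture 1.12]{Morel} which is false for general spaces \cite{Ayoub}. As in \cite{EKW}, the starting point is the classical description of torsors on the affine line over a field. For a smooth affine group $G$ over a field $F$, we use it only through the following condition.
\begin{itemize}
\item[(Const)] For every field extension $L/F$ and every $G$-torsor on $\A^1_L$, the fibers over any two $L$-points are isomorphic.
\end{itemize}
It suffices to check this for finitely generated $L/F$. We prove (1) and (2) for every smooth affine group satisfying (Const), so we also recover the general form \cite[Theorem 5.8]{EKW} of the result.

\begin{remark}
The proof of (1) in \cite{EKW}, and its variant in \cite[Theorem 3.9]{BHS23}, test equality of sections at the \emph{generic} point. To justify this, they invoke the Grothendieck--Serre conjecture, proved by Fedorov and Panin \cite{FP,Panin}. We test equality at \emph{all} points. This needs only Hensel's lemma, and it loses nothing, because (Const) is available over every residue field.

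Part (2) is obtained in \cite{EKW} from an induction over the iterates of $L_{\rm Nis}\circ{\rm Sing}$, followed by a second use of Grothendieck--Serre. In fact it is a formal consequence of (1), by the universal property of $\A^1$-connected components recorded by Balwe, Hogadi and Sawant \cite[Section 2]{BHS15}.
\end{remark}

\subsection{The purity question of Colliot-Th\'el\`ene and Sansuc}
Part (3) is asserted in \cite[Theorem 1.5]{EKW}, but the argument there is conditional. It reduces (3) to the henselian local case of the purity question \cite[Question 6.4]{CTS}: does a torsor over the fraction field extend to the ring once it extends in codimension one? This is quoted for particular groups from separate theorems of Panin, Panin--Pimenov, Chernousov--Panin and Antieau--Williams, and is left open in general; see \cite[Remark 4.3, Lemma 4.6 and Remark 5.9]{EKW}.

We use none of these theorems, and give one argument for all the groups of Theorem~\ref{thm:main}. Over a power series ring $A[[t]]$, a change of basis makes the torsor depend rationally on $t$. It then comes from the projective line over $\Frac A$, where (Const) applies. We know of no earlier proof of (3) in this generality.

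\begin{remark}
The tools of this argument are borrowed. Lemma~\ref{lem:patch} is a version of the factorization and intersection properties in the patching method of Harbater, Hartmann and Krashen \cite{HH,HHK}, which goes back to Cartan's lemma. Combining Weierstrass preparation with algebraization in one variable is a technique of Gabber \cite[Expos\'e V]{ILO}. Moving a torsor to a projective line and evaluating it at infinity is familiar from work on the Grothendieck--Serre conjecture, such as \cite{FP}.
\end{remark}

\emph{Structure of the paper:} Section~\ref{sec:prelims} collects standard facts on torsors. Parts (1), (3) and (2) of the theorem are proved in Sections~\ref{sec:hoinv}, \ref{sec:purity} and~\ref{sec:components}, respectively. The proofs of (1) and (2) do not depend on Section~\ref{sec:purity}.

\section{Preliminaries and notation}\label{sec:prelims}

Throughout, $G$ is a smooth affine group over a field $F$. We call $G$ reductive if its identity component is. Schemes are noetherian $F$-schemes, torsors are \'etale $G$-torsors, and $\Hone(X)=\Hone_{\et}(X,G)$.

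\subsection{Torsors}\label{ss:Y}
Fix a closed embedding $G\subseteq\GL_N$ and let $Y=\GL_N/G$. This is a smooth $F$-scheme, and it is affine if $G$ is reductive \cite{Richardson}. A point $p\in Y(X)$ \emph{represents} the torsor on $X$ obtained by pulling back $\GL_N\to Y$. A torsor is represented by some point exactly when its associated vector bundle of rank $N$ is trivial, which is automatic for local $X$. Two points represent isomorphic torsors exactly when they lie in the same $\GL_N(X)$-orbit.

\begin{lemma}[Hensel's lemma]\label{lem:hensel}
For a henselian local $F$-algebra $R$ with residue field $\kappa$, the map $\Hone(R)\to\Hone(\kappa)$ is bijective.
\end{lemma}

\begin{proof}
Every $\kappa$-point of a smooth $R$-scheme lifts to an $R$-point. Apply this to the scheme of isomorphisms between two torsors for injectivity, and to $Y_R$ for surjectivity.
\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
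Let $D$ be an integral regular scheme of dimension one and $P$ a torsor on a dense open $V\subseteq D$. For each $c\in D\setminus V$, let $P_c$ be a torsor over $\widehat\cO_{D,c}$ which is isomorphic to $P$ over $\Frac\widehat\cO_{D,c}$. Then there is a torsor on $D$ which restricts to $P$ and to all the $P_c$.
\end{lemma}

\begin{proof}
Adding one point at a time and working near it, we may assume that $D=\Spec S$ and $V=\Spec S_f$, where $f$ generates the ideal of $c$. Let $\widehat S$ be the $f$-adic completion. Formal gluing \cite[Tag 05ES]{Stacks} says that base change is an equivalence
\[
{\rm Mod}(S)\simeq{\rm Mod}(S_f)\times_{{\rm Mod}(\widehat S_f)}{\rm Mod}(\widehat S).
\]
It respects tensor products, so $P$ and $P_c$ glue to an affine $S$-scheme with a $G$-action. This is a torsor because it becomes one over the faithfully flat $S$-algebra $S_f\times\widehat S$.
\end{proof}

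\subsection{The Nisnevich sheaf of torsors}
Let $\cH$ be the Nisnevich sheafification of $\Hone$ on all noetherian $F$-schemes. The set $\cH(X)$ is computed on the small Nisnevich site of $X$. Hence, for any field extension $k/F$, the restriction of $\cH$ to ${\rm Sm}_k$ is the sheaf $\cH^1_{\et}(G_k)$ of the introduction. The larger category lets us restrict sections to completions and to residue fields that are inseparable over $k$.

Nisnevich covers of a henselian local ring $R$ split, so $\cH(R)=\Hone(R)$. In particular, a section $\sigma\in\cH(X)$ has a \emph{value} $\sigma(x)\in\Hone(L)$ at each field-valued point $x\colon\Spec L\to X$. Since torsors and their isomorphisms spread out, the Nisnevich stalk of $\cH$ at $x\in X$ is $\Hone(\cO^{\rm h}_{X,x})$.

\section{Homotopy invariance for the sheaf of torsors}\label{sec:hoinv}

The following observation replaces the Grothendieck--Serre conjecture.

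\begin{lemma}\label{lem:values}
Two sections in $\cH(X)$ which have the same value at every point of $X$ are equal.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hensel}, they agree in every stalk $\Hone(\cO^{\rm h}_{X,x})$.
\end{proof}

This reduces homotopy invariance to lines over fields. There we glue a section of $\cH$ to an actual torsor, in the spirit of \cite[Theorem 3.1]{Choudhury} and \cite[Proposition 3.4]{EKW}.

\begin{proposition}\label{prop:hoinv}
If $G$ satisfies {\rm(Const)}, then ${\rm pr}^*\colon\cH(X)\to\cH(X\times\A^1)$ is bijective for every $X$.
\end{proposition}

\begin{proof}
Let $i$ be the zero section. As $i^*{\rm pr}^*={\rm id}$, we have to show that $\sigma={\rm pr}^*i^*\sigma$ for $\sigma\in\cH(X\times\A^1)$. By Lemma~\ref{lem:values}, it is enough that $\sigma(x,a)=\sigma(x,0)$ for all fields $L$ and all $x\in X(L)$, $a\in L$.

Let $\tau\in\cH(\A^1_L)$ be the pullback of $\sigma$ along $x\times{\rm id}$. A Nisnevich cover splits over a dense open, so $\tau$ is the class of a torsor $P$ on some dense open $V\subseteq\A^1_L$. Remove $0$ and $a$ from $V$. For $c\notin V$, the restriction of $\tau$ to the henselian ring $\widehat\cO_{\A^1_L,c}$ is the class of a torsor $P_c$. Over the fraction field of this ring, $P$ and $P_c$ both give the value of $\tau$, so they are isomorphic. Lemma~\ref{lem:glue} produces a torsor on $\A^1_L$ whose fibers at $0$ and $a$ are $\tau(0)$ and $\tau(a)$. These agree by (Const).
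\end{proof}

We now check (Const) in the cases of interest, from the same classical results as in \cite{EKW}.

\begin{proposition}\label{prop:const}
The groups in Theorem~\ref{thm:main} satisfy {\rm(Const)}.
\end{proposition}

\begin{proof}
For ${\rm O}(n)$ this follows from Harder's theorem: if $\operatorname{char}L\ne2$, every nondegenerate quadratic space over $L[t]$ is extended from $L$ \cite[Theorem VII.3.13]{Lam}.

For connected reductive $G$, the theorem of Raghunathan and Ramanathan \cite[Theorem 1.1]{RR} says that a torsor on $\A^1_L$ is extended from $L$ if it is trivial on $\A^1_{L^{\rm sep}}$. So it suffices to trivialize a torsor $P$ on $\A^1_L$ when $L$ is separably closed.

First, $P$ is trivial over $L(t)$. In characteristic zero this follows from Steinberg's theorem that connected linear groups have trivial $\Hone$ over perfect fields of cohomological dimension $\le1$ \cite[Theorem 1.9]{Steinberg}. For ${\rm PGL}_n$ in characteristic $p\nmid n$, a central simple $L(t)$-algebra of degree $n$ splits over $\overline L(t)$ by Tsen's theorem. Its index is therefore a power of $p$ dividing $n$, so it is split.

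By properness of the flag variety, $P$ now reduces to a split Borel subgroup over all of $\A^1_L$. That subgroup is an iterated extension of copies of $\mathbb G_{\rm m}$ and $\mathbb G_{\rm a}$, so its torsors on $\A^1_L$ are trivial.
\end{proof}

\section{Nisnevich-local purity for torsors}\label{sec:purity}

In this section, \emph{$F$ is perfect and $G$ is reductive and satisfies {\rm(Const)}}. Perfectness ensures that a complete regular local $F$-algebra with residue field $\kappa$ is isomorphic to $\kappa[[x_1,\dots,x_d]]$ as an $F$-algebra, for any regular system of parameters $x_1,\dots,x_d$ \cite[Theorems 28.3 and 29.7]{Matsumura}.

Recall that a sheaf on ${\rm Sm}_k$ is \emph{unramified} if, for each irreducible $X$, its sections over $X$ inject into its generic stalk, with image the intersection of its Zariski stalks at the points of codimension one. We begin with injectivity. For connected groups it amounts to the classical henselian case of Grothendieck--Serre \cite[Assertion 6.6.1]{CTS}, but it also follows directly from (Const).

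\begin{lemma}\label{lem:inj}
If $X$ is integral and regular with function field $K$, then $\cH(X)\to\Hone(K)$ is injective.
\end{lemma}

\begin{proof}
For a field $L/F$, the map $\Hone(L)\to\Hone(L((t)))$ is injective. Indeed, if $P$ and $P'$ become isomorphic over $L((t))$, Lemma~\ref{lem:glue} glues $P_{L[t,t^{-1}]}$ and $P'_{L[[t]]}$ to a torsor on $\A^1_L$ with fibers $P$ at $1$ and $P'$ at $0$.

Now let $\sigma,\sigma'\in\cH(X)$ agree over $K$, let $x\in X$, and write $\widehat\cO_{X,x}=\kappa[[x_1,\dots,x_d]]$. By Lemma~\ref{lem:hensel}, the restrictions of $\sigma,\sigma'$ to this ring are extended from $\sigma(x),\sigma'(x)\in\Hone(\kappa)$. These two classes thus agree over $\Frac\widehat\cO_{X,x}$, and hence over the larger field $\kappa((x_1))\cdots((x_d))$. Applying the first paragraph $d$ times gives $\sigma(x)=\sigma'(x)$. We conclude by Lemma~\ref{lem:values}.
\end{proof}

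Next comes purity in dimension two, due to Colliot-Th\'el\`ene and Sansuc \cite[Th\'eor\`eme 6.13]{CTS}. We recall the argument.

\begin{lemma}\label{lem:dim2}
A torsor on the punctured spectrum $U$ of a two-dimensional regular local $F$-algebra $R$ extends to $R$.
\end{lemma}

\begin{proof}
Its associated vector bundle extends to a finite reflexive $R$-module, which is free. So the torsor is represented by a point of $Y(U)$. Since $Y$ is affine and $\cO(U)=R$, we have $Y(U)=Y(R)$.
\end{proof}

For higher dimensions we use the following rings. Given a field $\kappa$ and variables $x=(x_1,\dots,x_{d-1})$ and $t$, put
\[
A=\kappa[[x]],\qquad R=\kappa[[t]][[x]]=A[[t]],\qquad C=\kappa[t^{-1}][[x]],\qquad B=\kappa((t))[[x]].
\]
Let $L=\Frac A$ and $\fp=(x)R$. The complete local ring $B$ contains $C$ and $R_\fp$, and has the same residue field $\kappa((t))$ as $R_\fp$. Write $\varepsilon\colon C\to A$ for the homomorphism $t^{-1}\mapsto0$.

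A monic polynomial in $A[t]$ is \emph{distinguished} if it is a power of $t$ modulo $(x)$. The Weierstrass theorems \cite[Chapter VII, \S3, no.~8]{Bourbaki} say that every element of $R\setminus\fp$ is a unit times a distinguished polynomial, and that $A[t]/(g)\cong R/(g)$ for distinguished $g$.

\begin{lemma}\label{lem:patch}
\begin{enumerate}
\item Every $b\in\GL_N(B)$ with $b\equiv1\bmod(x)$ factors as $b=uv$, where $u\in\GL_N(R)$, $v\in\GL_N(C)$ and $\varepsilon(v)=1$.
\item Every $f\in R_\fp\cap C$ has the form $h/g$, where $g,h\in A[t]$, $g$ is distinguished and $\deg h\le\deg g$. The value of $h/g\in L(t)$ at $t=\infty$ is $\varepsilon(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let a subscript $m$ denote the homogeneous part of degree $m$ in $x$, and set $u_0=v_0=1$. The equation $b=uv$ reads
\[
u_m+v_m=b_m-\sum_{0<i<m}u_iv_{m-i}\qquad(m\ge1).
\]
Solve it recursively using $\kappa((t))=\kappa[[t]]\oplus t^{-1}\kappa[t^{-1}]$. The matrices $u$ and $v$ are invertible over $R$ and $C$, being power series in $x$ with constant term $1$.

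(2) By Weierstrass preparation, $h=gf$ lies in $R$ for some distinguished $g$, say of degree $e$. As $h\in R$, it involves no negative power of $t$. As $f\in C$, the product $gf$ involves no power of $t$ above $t^e$, and its coefficient of $t^e$ is $\varepsilon(f)$.
\end{proof}

\begin{proposition}\label{prop:purity}
Let $R$ be a complete regular local $F$-algebra with fraction field $K$. Let $P$ be a torsor on an open $U\subseteq\Spec R$ containing all points of codimension $\le1$. Then $P_K$ extends to a torsor over $R$.
\end{proposition}

\begin{proof}
We may assume $d=\dim R\ge2$. Let $\fm$ be the maximal ideal and $Z$ the complement of $U$, so that $\dim Z\le d-2$.

\emph{Step 1: making $P$ constant along one axis.} For $i=1,\dots,d-2$, use prime avoidance to choose $x_i\in\fm$ outside $\fm^2+(x_1,\dots,x_{i-1})$ and outside all generic points of $Z\cap V(x_1,\dots,x_{i-1})$ other than $\fm$. Then $Z\cap V(x_1,\dots,x_{d-2})\subseteq\{\fm\}$. Complete these elements to a regular system of parameters $x_1,\dots,x_{d-1},t$, identify $R$ with $\kappa[[x,t]]$, and adopt the notation above.

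The torsor $P$ is defined on the punctured spectrum of $R/(x_1,\dots,x_{d-2})=\kappa[[x_{d-1},t]]$. By Lemmas~\ref{lem:dim2} and~\ref{lem:hensel}, it is there extended from a torsor $P_0$ over $\kappa$. In particular $\fp\in U$, and $P\cong P_0$ over the residue field $\kappa((t))$ of $\fp$. We will show that $P_K\cong(P_0)_K$.

\emph{Step 2: making $P$ rational in $t$.} Represent $P_{R_\fp}$ by $p\in Y(R_\fp)$ and $P_0$ by $p_0\in Y(\kappa)$. Lemma~\ref{lem:hensel} for $B$ gives $p=bp_0$ with $b\in\GL_N(B)$. Since $\GL_N(R_\fp)$ surjects onto $\GL_N(\kappa((t)))$, we may multiply $p$ and $b$ on the left by an element of $\GL_N(R_\fp)$ to arrange that $b\equiv1\bmod(x)$. Factor $b=uv$ by Lemma~\ref{lem:patch}(1). Then the point
\[
q:=u^{-1}p=vp_0
\]
still represents $P_{R_\fp}$. Embed $Y$ as a closed subscheme of an affine space. The two expressions for $q$ show that its coordinates lie in $R_\fp\cap C$. By Lemma~\ref{lem:patch}(2), there is a distinguished polynomial $g$, the product of their denominators, such that $q$ defines a morphism
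\[
q\colon\PP^1_L\setminus\{g=0\}\longrightarrow Y\qquad\text{with}\qquad q(\infty)=\varepsilon(v)p_0=p_0.
\]
Let $Q$ be the torsor it represents. Its fiber at $\infty$ is $(P_0)_L$, and its generic fiber becomes $P_K$ under the inclusion $L(t)\subseteq K$.

\emph{Step 3: extending over the zeros of $g$.} Let $c\in\A^1_L$ be the closed point given by a monic irreducible factor $\pi$ of $g$. By Gauss's lemma $\pi\in A[t]$, and $\pi$ is distinguished because it divides $g$. Hence $R/(\pi)\cong A[t]/(\pi)$ is a domain, and $\pi R$ is a prime of height one. The discrete valuation rings
\[
\cO_{\PP^1_L,c}=A[t]_{(\pi)}\subseteq R_{(\pi)}
\]
share a uniformizer and a residue field, so they have the same completion. Since $\pi R\in U$, we can restrict $P$ to this completion. Over its fraction field, which contains $K$, the result is isomorphic to $Q$. By Lemma~\ref{lem:glue}, $Q$ extends to $\PP^1_L$.

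Finally, $\infty$ and the generic point are two $L(t)$-points of the affine line $\PP^1_L\setminus\{0\}$. Condition (Const) over $L(t)$ shows that the generic fiber of $Q$ is $(P_0)_{L(t)}$. Thus $P_K\cong(P_0)_K$, which extends to $R$.
\end{proof}

\begin{corollary}\label{cor:hens}
Proposition~\ref{prop:purity} also holds for $R=\cO^{\rm h}_{X,x}$, where $X$ is smooth over a field $k\supseteq F$.
\end{corollary}

\begin{proof}
Let $\widehat K=\Frac\widehat R$. By flatness, the preimage of $U$ in $\Spec\widehat R$ contains all points of codimension $\le1$. So $P_{\widehat K}$ extends to $\widehat R$, and by Lemma~\ref{lem:hensel} the extension comes from a torsor $E$ over $R$. The affine $K$-scheme $I={\rm Isom}(E_K,P_K)\subseteq\A^r_K$ therefore has a $\widehat K$-point $(a_1/a_0,\dots,a_r/a_0)$, with $a_i\in\widehat R$ and $a_0\ne0$.

Choose equations for $I$ with coefficients in $R$ and homogenize them. Artin approximation \cite[Theorem 1.10]{Artin} says that a solution in $\widehat R$ of polynomial equations over $R$ can be approximated to any order by solutions in $R$. A close enough approximation of $(a_0,\dots,a_r)$ has nonzero first entry, and so gives a $K$-point of $I$. Thus $P_K\cong E_K$.
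\end{proof}

It remains to glue the local extensions; compare \cite[Lemma 4.5]{EKW}.

\begin{proposition}\label{prop:unram}
For every field extension $k/F$, the restriction of $\cH$ to ${\rm Sm}_k$ is unramified.
\end{proposition}

\begin{proof}
Let $X\in{\rm Sm}_k$ be irreducible with function field $K$. In view of Lemma~\ref{lem:inj}, we have to show that a class $\xi\in\Hone(K)$ comes from $\cH(X)$ if it comes from $\cH(\cO_{X,x})$ for all $x$ of codimension one.

Choose a maximal open $U\subseteq X$ carrying a torsor $P$ with generic fiber $\xi$. Suppose that $x\notin U$ has codimension one. Over $\Frac\widehat\cO_{X,x}$, the class $\xi$ comes from $\cH(\widehat\cO_{X,x})=\Hone(\widehat\cO_{X,x})$. By Lemma~\ref{lem:glue}, it extends to a torsor over $\cO_{X,x}$, and then over an open $W\ni x$. This torsor is isomorphic to $P$ away from a proper closed subset $T$ of $U\cap W$. The closure $\overline T\subseteq X$ misses $x$, since otherwise $x$ would be one of its generic points and would lie in $U$. So we can glue over $U\cup(W\setminus\overline T)$, contradicting maximality. Hence $U$ contains all points of codimension $\le1$.

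Now let $x\in X$ be arbitrary. Apply Corollary~\ref{cor:hens} to the pullback of $P$ along the flat map $\Spec\cO^{\rm h}_{X,x}\to X$, and spread out. We obtain a connected Nisnevich neighborhood $X_x$ of $x$ and a torsor on $X_x$ whose generic fiber is the pullback of $\xi$. The resulting sections of $\cH$ agree at the generic points of each $X_x\times_XX_y$, hence on all of it by Lemma~\ref{lem:inj}. They glue to a section in $\cH(X)$ with generic value $\xi$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:hensel} and Artin approximation both need henselian rings. We make no claim about purity for the Zariski local rings of $X$, which Theorem~\ref{thm:main} does not require.
\end{remark}

\section{Connected components of the classifying space}\label{sec:components}

We need one result from $\A^1$-homotopy theory: for any presheaf of spaces $\mathcal X$ on ${\rm Sm}_k$, the map $a_{\rm Nis}\pi_0(\mathcal X)\to\comp(\mathcal X)$ is an epimorphism of sheaves \cite[\S2, Corollary 3.22]{MV}.

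\begin{proposition}\label{prop:can}
Let $G$ be a smooth affine $F$-group satisfying {\rm(Const)}, and let $k/F$ be a field extension. Then ${\rm can}_G$ is an isomorphism of sheaves of pointed sets on ${\rm Sm}_k$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:hoinv}, the sheaf $\cH$, viewed as a sheaf of discrete spaces on ${\rm Sm}_k$, is a motivic space. The map $\BG\to a_{\rm Nis}\pi_0(\BG)=\cH$ therefore factors through $L_{\rm mot}\BG$. Applying $a_{\rm Nis}\pi_0$ to this factorization yields a left inverse of the pointed map ${\rm can}_G$. An epimorphism with a left inverse is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (a), take $F=k$. In cases (b) and (c), take for $F$ the prime field of $k$, over which $G$ is defined. Then $F$ is perfect, and $G$ is a reductive $F$-group which satisfies (Const) by Proposition~\ref{prop:const}. Parts (1), (2) and (3) now follow from Propositions~\ref{prop:hoinv}, \ref{prop:can} and~\ref{prop:unram}.
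\end{proof}

\end{document}
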